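# Ext groups between Weyl modules for $\mathrm{GL}_n$ that differ by a rim hook

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be obtained from $\lambda$ by moving a rim hook of $k$ boxes; for instance, $\mu-\lambda$ may be $k$ times a root. At every prime $p>k$ we compute all integral Ext groups between the Weyl modules $K_\lambda$ and $K_\mu$, in terms of a tensor product of explicit ideals in an algebra depending only on $k$. For $\mu-\lambda=k\alpha$ this gives closed formulas for all regular weights, and for all weights when $k=2$. It follows that Carter–Payne homomorphisms need not be unique: moving two boxes already gives Hom spaces of unbounded dimension. It also follows that the cohomology of every finite simplicial complex occurs in these Ext groups.

## INTRODUCTION

This paper concerns the groups $\operatorname{Ext}^i(K_\lambda,K_\mu)$ between Weyl modules for $\mathrm{GL}_n$ over the integers. When $\mu-\lambda$ is a positive root $\alpha$, [Kulkarni] proves that $\operatorname{Ext}^1$ is cyclic of order $\langle\lambda+\rho,\alpha^\vee\rangle+1$ and that the other groups vanish. That paper singles out $\mu-\lambda=k\alpha$ as the next problem. We solve it at all primes $p>k$. The main results are as follows.

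(1) Theorem 2.1 computes the $p$-primary part of every Ext group when $\mu$ arises from $\lambda$ by moving any rim hook of length $k<p$. There is no restriction on $n$ or on the rows between the two hooks. These rows are divided into bands, and each band contributes one explicit ideal. The case $k=1$ is Kulkarni's theorem.

(2) Theorem 2.2 gives the dimensions of all modular Ext groups for $\mu-\lambda=2\alpha$ and $p$ odd. The dimension of Hom is a Fibonacci number. For example, in characteristic $3$,
$$\dim\operatorname{Hom}\big(K_{(7,6,5,4,3,2)},K_{(9,6,5,4,3)}\big)=2 .$$

(3) Theorem 2.3 reduces the answer, for a large class of pairs with $\mu-\lambda=k\alpha$, to a cochain complex of simplicial type. For regular weights this gives a product formula. For singular weights the cohomology of an arbitrary finite simplicial complex can occur.

Here is what was known in the modular case. Nonzero maps for $\mu-\lambda=k\alpha$ were constructed in [CL] for $k<p$, and in [CP] for general $k$. See [FM], [LM] and [FC] for later constructions. Uniqueness for $k=1$ is in [Kulkarni] and [EM]. All Ext groups for $\mathrm{SL}_2$ are given recursively in [Parker], and Hom for $\mathrm{GL}_3$ is determined in [CoP] and [MS2]. Large Hom spaces were first found, for other pairs of weights, in [Dodge] and [Lyle].

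In category $\mathcal O$, the analogous pairs are Verma modules related by a reflection. The $R$-polynomials of such pairs in type A are computed in [Brenti]. The last formula of Corollary 2.4 is a modular counterpart of that calculation.

Over the integers, $\operatorname{Ext}^1$ for $\mu-\lambda=k\alpha$ was found for two rows in [AB] and for three rows in [BF]. Pairs of hooks are studied in [MS1].

Our method is to cut the diagram between two bands. The $k$ boxes that cross the cut carry an action of the degenerate affine Hecke algebra, and we show that each band acts on such modules through a bimodule. The Hecke action comes from [AS], and we use it in the manner of [CR]. Jucys–Murphy elements were first applied to Carter–Payne maps in [EM]. The resolution in Lemma B is of the type studied in [Chan]. The main new step is Lemma C, which identifies the bimodule.

The hypothesis $k<p$ makes $k!$ invertible and keeps the residues of the moving boxes distinct. We prove nothing about primes $p\le k$.

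## 1. BACKGROUND AND NOTATION

Fix a prime $p$ and an integer $1\le k<p$. The ground ring is $O=\mathbf Z_p$ unless stated otherwise. For $\lambda\ne\mu$ the Ext groups over $\mathbf Z$ are finite, and their $p$-primary parts are the Ext groups over $O$. The modular groups are the cohomology of $\operatorname{RHom}(K_\lambda,K_\mu)\otimes^L\mathbf F_p$.

We use Kempf's vanishing theorem, the linkage principle and the basic properties of tilting modules, all as in [Jantzen]. Equal rows at the top of $\lambda$ and $\mu$ may be deleted without changing Ext [Kulkarni, Proposition 1.2]. Applying the outer automorphism gives the same for equal rows at the bottom.

**Bands and words.** Represent $\lambda$ by beads at the positions $\lambda_i-i$. Adding a box of content $c$ moves a bead from $c-1$ to $c$. Throughout, $\mu$ is obtained from $\lambda$ by moving one bead from $a$ to $a+k$ and another from $a-h+k$ to $a-h$, where $h>0$. Thus a rim hook of $k$ boxes is removed and another is added higher up. If $\mu=\lambda+k\alpha$, both hooks are horizontal and
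$$h=\langle\lambda+\rho,\alpha^\vee\rangle+k .$$
If $p\nmid h$, all Ext groups vanish by linkage. So assume $h=(r+1)p$.

For $0\le i\le r+1$, *band* $i$ consists of the rows whose beads lie in $[a-ip,\,a-ip+p-1]$. We delete all other rows. The *word* of band $i$ is $w^i=(w_0,\dots,w_k)$, where $w_c=1$ if $\lambda$ has a bead at $a-ip+c$ and $w_c=0$ otherwise. The weight formed by one band lies in the lowest alcove, so its Weyl module is tilting. There is no Ext between two different such modules.

For $1\le j\le k$, *box* $j$ means a box of content $\equiv a+j \pmod p$. *Joint* $c$, for $1\le c<k$, lies between boxes $c$ and $c+1$. A set $\sigma$ of boxes is a union of maximal intervals $\{u+1,\dots,v\}$. It is *addable* to a band if $(w_u,w_v)=(1,0)$ for each interval, and *removable* if $(w_u,w_v)=(0,1)$ for each. In either case, at a joint $c$ inside $\sigma$, box $c+1$ precedes box $c$ in the order of addition exactly when $w_c=1$.

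**The Hecke algebra.** Let $V$ be the defining representation, and put $F=V\otimes-$ and $E=V^*\otimes-$. The degenerate affine Hecke algebra $H_m$ acts on $F^m$. It is generated by $\mathfrak S_m$ and commuting *dots* $X_1,\dots,X_m$, with $X_{l+1}=s_lX_ls_l+s_l$.

The dot $X_l$ is the Casimir operator $\Omega=\sum e_{uv}\otimes e_{vu}$ between the $l$-th factor applied and everything applied before it. On the factors of a Weyl filtration it acts by the content of the added box. After discarding upper rows we shift the dots by a constant, so that contents keep their meaning.

Let $\mathbf F$ be the summand of $F^k$ that adds the boxes $1,\dots,k$ in some order.

**The algebra $R$.** Put $\Lambda=O[[t_1,\dots,t_k]]$ and $y_c=t_c-t_{c+1}$. An *orientation* is an element $o\in\{0,1\}^{k-1}$. Let $R$ be the $\Lambda$-algebra with basis $\psi_{o,o'}$ and multiplication
$$\psi_{o,o'}\,\psi_{o',o''}=\Big(\prod_{c\,:\,o_c=o''_c\ne o'_c}y_c\Big)\psi_{o,o''},$$
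all other products being zero. Write $e_o=\psi_{o,o}$. Let $S_o(\tau)$ be the module $O$ on which $e_o$ acts as $1$ and every $t_j$ acts as $\tau\in pO$. The simple $R$-modules are the $S_o(0)/p$.

The following is a special case of the relation between Hecke and quiver Hecke algebras in [BK].

**PROPOSITION 1.1.** *The completion of $H_k$ at the block acting on $\mathbf F$ is Morita equivalent to $R$. Here $t_j=a+j-X$, where $X$ is the dot on box $j$. An order of addition corresponds to the orientation with $o_c=0$ exactly when box $c$ precedes box $c+1$.*

*Proof.* The completion has one idempotent for each order of the boxes. The elements $s_l+(X_l-X_{l+1})^{-1}$ are defined because the residues are distinct. They permute the dots and satisfy the braid relations, and their reduced products give a $\Lambda$-basis.

The square of such an element is $1-(X_l-X_{l+1})^{-2}$. Since $k<p$, this is a unit times $y_c$ if the two boxes are $c$ and $c+1$, and a unit otherwise. Rescale one of the two crossings of each pair of boxes to remove these units. Orders with the same orientation then give isomorphic idempotents, and we obtain the multiplication above. ∎

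The same applies to any set $\sigma$ of boxes and gives an algebra $R_\sigma$. Suppose $N^\sigma$ is obtained from the Weyl module $N$ of band $i$ by adding $\sigma$. Then $\operatorname{Hom}(N^\sigma,F^{|\sigma|}N)$ is the rank one module $S_\sigma$ with $o_c=w_c$ at the joints inside $\sigma$ and all $t_j=ip$.

**The ideals.** Fix a word $w$ and $\tau\in p\mathbf Z$. Box $j$ is a *change* if $w_{j-1}\ne w_j$. A set $G$ of joints glues the boxes into intervals, which we call *segments*. Put $o(G)_c=w_c$ for $c\in G$ and $o(G)_c=1-w_c$ otherwise. Define
$$g_G=\prod_j(t_j-\tau),$$
where $j$ runs over the second, fourth, sixth, … changes in each segment. Define
$$I_w(\tau)=\sum_G R\,g_G\,e_{o(G)}R .$$
If $w$ has at most one change, this ideal is $R$. For $k=2$ and $w=010$ it is generated by $e_0$ and $t_2-\tau$.

The algebra $R$ is the completed tensor product of $O[[t_1]]$ with one algebra $Z_c$ for each joint. The algebra $Z_c$ has rank four over $O[[y_c]]$. It has idempotents $e_0,e_1$, modules $S_0,S_1$ of rank one over $O$, and exact sequences
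$$0\to Z_ce_{1-u}\to Z_ce_u\to S_u\to0 .$$
Let $\Delta_G$ be the completed tensor product of $O[[t_1]]$, the modules $S_{w_c}$ for $c\in G$, and the modules $Z_ce_{1-w_c}$ for $c\notin G$. We need three facts, all immediate from these sequences.

* $\Delta_G$ is free over its endomorphism ring $\Lambda_G=\Lambda/(y_c:c\in G)$. This ring has one variable $t_\xi$ for each segment $\xi$.
* $Re_{o(G)}$ has a filtration with factors $\Delta_{G'}$ for $G'\subseteq G$. Its largest quotient supported on orientations agreeing with $w$ on $G$ is $\Delta_G$.
* $\operatorname{RHom}_R(\Delta_G,M)$ is the total complex of a cube, which we call the *$G$-cube* of $M$. Its vertices are the $e_oM$ with $o_c=1-w_c$ for all $c\notin G$. Its edges are the crossings from $o_c=w_c$ to $o_c=1-w_c$, for $c\in G$.

## 2. EXTENSIONS ACROSS A RIM HOOK

Put $I_i=I_{w^i}(ip)$ for $1\le i\le r$. Let $S=S_o(0)$ and $S'=S_{o'}(h)$, where $o$ and $o'$ are obtained from $w^0$ and $w^{r+1}$ by dropping the first and last letters. Thus $o$ and $o'$ record the shapes of the two hooks.

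**THEOREM 2.1.** *For $k<p$,*
$$\operatorname{RHom}_{\mathrm{GL}_n(O)}(K_\lambda,K_\mu)\;\cong\;\operatorname{RHom}_R\big(I_r\otimes_R^L\cdots\otimes_R^LI_1\otimes_R^LS,\;S'\big).$$

*Proof.* Let $\lambda^i$ and $\mu^i$ consist of the bands $i,\dots,r+1$. For $i\ge1$ consider the complex of $R$-modules
$$M_i=\operatorname{RHom}(K_{\lambda^i},\mathbf FK_{\mu^i}).$$
By Section 1, $M_{r+1}=S'$. The following lemma adds the bands back one at a time.

**LEMMA A.** *There are a complex $J_0$ of $R$-modules and complexes $J_1,\dots,J_r$ of $R$-bimodules, all bounded with terms finitely generated and projective on the left, such that*
$$\operatorname{RHom}(K_\lambda,K_\mu)\cong\operatorname{Hom}_R(J_0,M_1),\qquad M_i\cong\operatorname{Hom}_R(J_i,M_{i+1}).$$

The next two lemmas identify these complexes.

**LEMMA B.** *$J_0$ is a resolution of $S$.*

**LEMMA C.** *For $1\le i\le r$, the complex $J_i$ is quasi-isomorphic to the bimodule $I_i$. Moreover, for every $w$, $\tau$ and $G$, multiplication gives an isomorphism $I_w(\tau)\otimes^L_R\Delta_G\cong g_G\Delta_G$.*

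The theorem follows by tensor–Hom adjunction. The lemmas are proved in Section 3. ∎

*Remark.* Suppose each of $w^1,\dots,w^r$ has at most one change, and let $o$ and $o'$ differ at $\delta$ joints. Then the only nonzero group is $\operatorname{Ext}^{1+\delta}=O/h$. For $k=1$ the hypothesis is automatic and every prime is allowed, so we recover [Kulkarni, Theorem 2.1].

For the rest of this section $\mu=\lambda+k\alpha$, so that $o=o'=(0,\dots,0)$. We begin with $k=2$. Define polynomials by
$$q_0=1,\qquad q_1=z,\qquad q_{m+1}=(1+z)q_m+q_{m-1}.$$

**THEOREM 2.2.** *Let $p$ be odd, $\mu=\lambda+2\alpha$ and $p\mid h$. Delete from the list $w^1,\dots,w^r$ all words other than $010$ and $101$. Let $b$ be the number of maximal runs of the word $010$ in the remaining list. Then in characteristic $p$,*
$$\sum_i\dim\operatorname{Ext}^i(K_\lambda,K_\mu)\,z^i=(1+z)\,q_{2b}(z).$$
*In particular $\dim\operatorname{Hom}(K_\lambda,K_\mu)=1,1,2,5,13,\dots$ for $b=0,1,2,3,4,\dots$.*

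*Proof.* The deleted words give the unit ideal. Write $S_u=S_u(0)$ and $D_u=Re_u/(t_1,t_2)$, and let $I=I_{010}(\tau)$. By Lemma C, the functor $I\otimes^L-$ fixes $S_1$ and $D_0$ up to isomorphism. The natural maps to $S_1$ and $D_0$ are multiplication by $-\tau$ and by $1$ respectively.

Since $S_0\simeq[S_1\to D_0]$, the complex $I\otimes^LS_0$ is the same complex with its differential multiplied by $-\tau$. Now reduce everything modulo $p$. We get
$$I\otimes^LS_0=D_0\oplus S_1[1].$$

Next, $I\otimes^LD_1=Ie_1\otimes_\Lambda^L\mathbf F_p$, and
$$Ie_1=\Lambda\psi_{0,1}\oplus(y_1,\,t_2-\tau)e_1 .$$
So the homology is $D_0\oplus S_1$ in degree $0$ and $S_1$ in degree $1$. We have $\operatorname{Ext}^2_{R/p}(D_0\oplus S_1,S_1)=0$, and therefore
$$I\otimes^LD_1=D_0\oplus S_1\oplus S_1[1].$$
The formulas for $101$ follow by exchanging $0$ and $1$.

Record shifts by powers of $z$. After a word $010$ the tensor product has the form $xD_0\oplus x'S_1$. After a word $101$ it has the form $xD_1\oplus x'S_0$. We start in the second form, with $(x,x')=(0,1)$. Repeating a word changes nothing, and switching words replaces $(x,x')$ by
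$$\big(x+x',\ (1+z)x+zx'\big).$$
This matrix has trace $1+z$ and determinant $-1$, so $x'=q_m$ after $m$ switches.

Finally, $\operatorname{RHom}(-,S_0)$ has Poincaré polynomials $(1+z)^2$, $z(1+z)$, $0$ and $1+z$ on $D_0$, $S_1$, $D_1$ and $S_0$ respectively. Whether the number of switches is $2b-1$ or $2b$, the result is $(1+z)q_{2b}$. ∎

*Remarks.* (1) Take $p=3$ and
$$\lambda=(3b+1,3b,\dots,3,2),\qquad\mu=(3b+3,3b,\dots,3,0).$$
The words are $010,101,\dots,101,010$, with $b$ copies of $010$. The case $b=2$ is the example in the Introduction. By universal coefficients, the integral group $\operatorname{Ext}^1(K_\lambda,K_{\lambda+2\alpha})$ can require arbitrarily many generators. By [CL], the same Hom dimensions occur between Specht modules.

(2) The introduction to the arXiv version of [LM] reports, from an unpublished thesis of Dixon, that the Hom space is one-dimensional for every Carter–Payne pair. We have not seen the thesis. Theorem 2.2 shows that the statement as reported is false. It is true for the separated pairs studied in [LM] when $k<p$, by Corollary 2.4.

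Return to general $k$. Discard from $w^1,\dots,w^r$ the words with at most one change, and suppose that the others begin and end with $0$. In order, let $A_1,\dots,A_m$ be their sets of occupied joints, and let $\tau_1,\dots,\tau_m$ be their parameters $ip$. Call the pair *uncrossed* if in addition the following holds:
$$i<j<l,\quad c\in A_i\cap A_l,\quad \min A_j<c<\max A_j\quad\Longrightarrow\quad c\in A_j .$$
For a set $G$ of joints put $\tau_G=\prod_{A_j\subseteq G}\tau_j$. Let $C$ be the complex of free abelian groups with basis $[G,T]$, for $G\subseteq T\subseteq\{1,\dots,k-1\}$, where $[G,T]$ has degree $|G|+|T|$. Its differential, with the usual simplicial signs, is
$$d[G,T]=\sum_{c\in T\setminus G}\pm\frac{\tau_{G\cup\{c\}}}{\tau_G}\,[G\cup\{c\},T].$$

**THEOREM 2.3.** *For an uncrossed pair, $\operatorname{RHom}(K_\lambda,K_\mu)\cong (C\otimes O/h)[-1]$. In particular $\operatorname{Ext}^1(K_\lambda,K_\mu)=O/h$.*

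*Proof.* For each joint put $D_0=Z_ce_0/(y_c)$, and consider three complexes of $Z_c$-modules:
$$U=S_0,\qquad U'=[S_1\to D_0],\qquad U''=[S_0\xrightarrow{1}S_0]\oplus S_0 .$$
Their terms lie in homological degrees $0$; $1,0$; and $2,1,0$ respectively. Call the term of highest degree in $U'$ or $U''$ *marked*.

We claim that after the first $j$ ideals, the tensor product in Theorem 2.1 may be replaced by the following complex, without changing the final answer. Let $t_1$ act as $0$, and take the tensor product over all joints $c$ of

* $U$, if $c$ lies in none of $A_1,\dots,A_j$;
* $U'$, if $c$ lies in one of these and also in a later set;
* $U''$ otherwise.

Multiply the component of the differential that unmarks $c$ by the product of those $\tau_i$, with $i\le j$, for which $c\in A_i$ and all joints of $A_i$ are marked.

This is clear for $j=0$. To treat the next set $A=A_{j+1}$, with parameter $\tau$, first replace $U$ by the quasi-isomorphic complex $U'$ at the joints of $A$ not used before. The ideal involves only the tensor factor of $R$ belonging to the boxes from $\min A$ to $\max A+1$.

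On that factor, every term of our complex has $S_1$ or $D_0$ at the joints in $A$. It has $S_0$ at the other joints, because the pair is uncrossed. So it is a module $\Delta_G/(t_\xi)_\xi$ for the corresponding subword.

Let the word have $2\varrho$ changes. By Lemma C, tensoring with the ideal sends the term to its multiple by $\tau^{\varrho}$ if all of $A$ is marked, and by $\tau^{\varrho-1}$ otherwise. There is no higher Tor. The terms are $O$-free and $\tau\neq0$, so we obtain a subcomplex. Rescaling its terms multiplies the differential as claimed.

Now suppose that $c$ has been used for the last time. Let $e$ be the idempotent $e_1\in Z_c$. Replace the complex $M$ by
$$(R/ReR)\otimes^L_RM=[e_1M\to e_0M]\otimes S_0,$$
where the subscripts refer to joint $c$. This turns $U'$ into $U''$.

The cone of the replacement lies in the triangulated category generated by the $Re_o$ with $o_c=1$. For a later word we have $w_c=0$, so this category is also generated by the $\Delta_G$ with $c\notin G$. It is therefore preserved by the later ideals, by Lemma C. It is killed by $\operatorname{RHom}(-,S')$. This proves the claim.

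At the end we may replace each remaining $U$ by $U''$. The result is $C^*\otimes S$, where $G$ is the set of marked joints and $T$ is the set of joints in positive degree. Since $\operatorname{RHom}_R(S,S')=(O/h)[-1]$, the theorem follows. ∎

**COROLLARY 2.4.** *Let $\mu=\lambda+k\alpha$, with $k<p$ and $p\mid h$.*

*(a) Suppose $\lambda$ is regular, that is, its beads are distinct modulo $p$. Then*
$$\operatorname{RHom}(K_\lambda,K_\mu)\cong(O/h)[-1]\otimes^L\bigotimes_{j=1}^m{}^{\!L}\Big(O\oplus(O/\tau_j)[-2|A_j|]\Big).$$
*In characteristic $p$ the Poincaré polynomial is $(1+z)\prod_j(1+z^{2|A_j|-1}+z^{2|A_j|})$.*

*(b) Suppose that consecutive rows strictly between the two changed rows differ in length by at least $k$. Let $s$ be the number of residues among $a+1,\dots,a+k-1$ taken by the beads of these rows. In characteristic $p$ the Poincaré polynomial is $(1+z)(1+z+z^2)^s$.*

*Proof.* In (a), every middle word begins and ends with $0$, and the $A_j$ are disjoint. So the pair is uncrossed and $C$ is a tensor product. In the factor belonging to $A_j$, only the summands $T=\varnothing$ and $T=A_j$ have cohomology. They give $\mathbf Z$ in degree $0$ and $\mathbf Z/\tau_j$ in degree $2|A_j|$.

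In (b), each $A_j$ has one element, and $C$ is a tensor product over the joints. ∎

**COROLLARY 2.5.** *Let $X$ be a finite simplicial complex. There are integers $k$ and $\delta$, with $k$ bounded by a polynomial in the number of simplices of $X$, having the following property. For every prime $p>k$ and every $e\geq1$ there is a pair $\mu=\lambda+k\alpha$ such that, for all $i$, the group $\widetilde H^i(X;\mathbf Z/p^e)$ is a direct summand of $\operatorname{Ext}^{i+\delta}_{\mathrm{GL}_n(\mathbf Z)}(K_\lambda,K_\mu)$.*

*Proof.* By a theorem of Skwarski [Barmak, Theorem 7.3], some iterated suspension of $X$ is homotopy equivalent to the independence complex of a planar graph $\Gamma$. Barmak's proof adds a bounded number of vertices for each crossing in a drawing of a graph, so $\Gamma$ has polynomial size.

By [TT], a planar graph can be drawn with its vertices as vertical segments and its edges as horizontal segments, each edge meeting only its two end vertices. Perturb the drawing so that the vertices have distinct abscissas and the edges have distinct heights. Number the vertices $1,\dots,k-1$ from left to right. Let $A_1,\dots,A_m$ be the edges, from top to bottom. This list is uncrossed.

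Choose $\lambda$ with these words, separated by empty bands, so that $\tau_j=jp^e$ and $h$ has $p$-part $p^e$. In $C\otimes O/h$ all the $\tau_j$ vanish. So the differential preserves $T$ and the set $\{j:A_j\subseteq G\}$. The summand in which $T$ is everything and this set is empty is a shift of the reduced cochain complex of the independence complex of $\Gamma$. ∎

*Remark.* Independence complexes appear in a similar way in the cohomology of acyclic cluster varieties [LS]. In our setting they show that the dimensions of the Ext groups depend on $p$ even when $p$ is very large.

Indeed, the binary expansion of $p$ gives a $2$-complex with $O(\log p)$ simplices whose homology has $p$-torsion. Apply the construction with $\tau_j=jp$ and $h=(m+1)p$. For large $p$ we obtain a pair for which $k$, $n$ and the weight of the block are bounded by a polynomial in $\log p$. Some Ext space of this pair is larger than the one given by the same words in almost all other characteristics.

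## 3. PROOFS OF LEMMAS A, B AND C

Fix a band $i\le r$. An empty band contributes $J_i=R$, so assume that it has $d>0$ rows. Work with $\mathrm{GL}(V)$, where $V=W\oplus Y$. Here $W$ belongs to band $i$ and $Y$ to the later bands.

Let $L=\mathrm{GL}(W)\times\mathrm{GL}(Y)$, and let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be the stabilizer of $W$. Let $\mathcal C$ be the category of $\mathfrak{gl}(V)$-modules with a compatible rational action of $L$. For an $L$-module $M$ put
$$\operatorname{Ind}M=U(\mathfrak{gl}(V))\otimes_{U(\mathfrak p)}M=\operatorname{Sym}(Y\otimes W^*)\otimes M .$$
The degree in the symmetric algebra is called *depth*. The Chevalley–Eilenberg resolution gives
$$\operatorname{RHom}_{\mathcal C}(\operatorname{Ind}M,X)=\operatorname{RHom}_L\big(M,\ \textstyle\bigwedge^\bullet(Y\otimes W^*)\otimes X\big).\tag{1}$$

*Proof of Lemma A.* Let $N'\boxtimes B'$ and $N\boxtimes B$ be the Weyl modules for $L$ of highest weights $\lambda^i$ and $\mu^i$. Let $\Phi$ be the identity functor if $i=0$, and $\mathbf F$ if $i>0$. In the second case $N'=N$.

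**Step 1.** We show that
$$\operatorname{RHom}(K_{\lambda^i},\Phi K_{\mu^i})\cong\operatorname{RHom}_{\mathcal C}\big(\operatorname{Ind}(N'\boxtimes B'),\ \Phi\operatorname{Ind}(N\boxtimes B)\big).\tag{2}$$
By Kempf's theorem, the left side is $\operatorname{RHom}_L$ from $N'\boxtimes B'$ into the cohomology of the unipotent radical with coefficients in $\Phi K_{\mu^i}$. Only $W$-degrees within $k$ of the top are involved. Since $k<p$, group cohomology and Lie algebra cohomology agree in that range. By (1), the left side is therefore
$$\operatorname{RHom}_{\mathcal C}(\operatorname{Ind}(N'\boxtimes B'),\Phi K_{\mu^i}).$$

The map $\operatorname{Ind}(N\boxtimes B)\to K_{\mu^i}$ is onto in depths less than $p$. Let $Z$ be its kernel. Move $\Phi$ to the source by adjunction, and filter the result. It then suffices to show that
$$\operatorname{RHom}_{\mathcal C}(\operatorname{Ind}(N''\boxtimes B''),Z)=0$$
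whenever $N''$ is obtained from $N$ by removing some of the boxes $1,\dots,k$.

Over $\mathbf Q_p$, both $\operatorname{Ind}(N\boxtimes B)$ and $K_{\mu^i}$ are sums of modules $K_\kappa(W)\boxtimes(\text{a skew module for }Y)$, where $\kappa$ is contained in the diagram of $N$. For a given $\kappa$, the two skew modules agree unless a bead of $\kappa$ has left the band. Leaving the band removes a box of content $\equiv a$.

So every constituent of $Z$, and hence of $\bigwedge^\bullet(Y\otimes W^*)\otimes Z$, has lost a box of content $\equiv a$. The module $N''$ has not, because $k<p$. Linkage for $\mathrm{GL}(W)$ gives the required vanishing.

**Step 2.** Now let $Y$ and $B$ vary, and let $N$ be any tilting module for $\mathrm{GL}(W)$. Let $Q$ be a tilting module with a commuting action of $\mathfrak S_m$, where $m\le k$. Consider expressions
$$Q\otimes_{\mathfrak S_m}F^mB=(Q\otimes_{\mathfrak S_m}H_m)\otimes_{H_m}F^mB,$$
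where $F$ on the second block means $Y\otimes-$. The right $H_m$-module $Q\otimes_{\mathfrak S_m}H_m$ is projective.

Call a map between such expressions *formal* if it is induced, for all $Y$ and $B$, by a $\mathrm{GL}(W)$-equivariant map of these right $H_m$-modules. That map is unique, because $H_m$ acts faithfully on the modules $F^mB$ taken together. So identities between formal maps hold already at the level of $H_m$-modules.

The depth $m$ part of $X=\operatorname{Ind}(N\boxtimes B)$ is
$$X_m=(W^{*\otimes m}\otimes N)\otimes_{\mathfrak S_m}F^mB .$$
Multiplication $Y\otimes W^*\otimes X_{m-1}\to X_m$ is formal. Write the action of $\mathfrak u$ as a map $\partial:X_m\to Y\otimes W^*\otimes X_{m-1}$. Commuting an element of $\mathfrak u$ through $m$ factors gives, on symmetric tensors,
$$\partial=-m\Big(\Omega^W+\Omega^Y+\sum_{l<m}(l,m)\Big).\tag{3}$$
Here $\Omega^W$ acts between the last $W^*$ and $N$, and $\Omega^Y$ acts between the last $Y$ and $B$. The transpositions permute the factors $Y$. The sum $\Omega^Y+\sum(l,m)$ is the last dot on $F^mB$ plus a constant, so $\partial$ is formal.

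If multiplication and $\partial$ are formal for $X$, they are formal for $V\otimes X$, since $V=W\oplus Y$. The dot on $V\otimes X$ is also formal. It is the sum of the Casimir operators of $\mathfrak{gl}(W)$ and $\mathfrak{gl}(Y)$ and of two terms given by multiplication and by $\partial$.

Hence, for $X=F^{m'}\operatorname{Ind}(N\boxtimes B)$, the complex $\bigwedge^\bullet(Y\otimes W^*)\otimes X$ has a formal differential and a formal $H_{m'}$-action in the degrees we need. Apply $\operatorname{Hom}_{\mathrm{GL}(W)}(N',-)$, which has no higher derived functors on tilting modules. With $m=m'+|N|-|N'|$, the result has the form
$$\operatorname{Hom}_{H_m}(J,F^mB).$$
Here $J$ is a bounded complex of $(H_m,H_{m'})$-bimodules, independent of $Y$ and $B$, whose terms are finitely generated and projective on the left. Thus
$$\operatorname{RHom}_{\mathcal C}\big(\operatorname{Ind}(N'\boxtimes B'),F^{m'}\operatorname{Ind}(N\boxtimes B)\big)\cong\operatorname{Hom}_{H_m}\big(J,\operatorname{RHom}(B',F^mB)\big).\tag{4}$$

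In our situation $m=k$, and $m'$ is $0$ or $k$. By linkage, only the summand $\mathbf FB$ contributes on the right. Complete $J$ at this block on the left. If $m'=k$, also take the summand belonging to this block on the right. Proposition 1.1 turns the result into $J_i$, and (2) and (4) prove the lemma. ∎

*Proof of Lemma B.* We prove a more general statement. Let $m'=0$, let $N$ be any tilting module, and put $M=\operatorname{Hom}(F^mN',N)$. Then $J$ is a resolution of the left $H_m$-module $M^*$, functorially in $N$. For band $0$ we have $M^*=S$.

The $H_m$-dual of $J$ has terms
$$\big(M\otimes\textstyle\bigwedge^l O^m\big)\otimes_{\mathfrak S_m}H_m .$$
Filter $H_m$ by degree in the dots. By (3), the leading part of the differential is the Koszul differential on $X_1,\dots,X_m$, up to a unit in each degree. So $J$ has homology only in degree $0$.

Under adjunction, $-\Omega^W-d$ becomes the dot $X_m$ of $F^mN'$, acting on $M$ from the right. The normalized dot on $F^mB$ is $\Omega^Y+\sum(l,m)-d$. So (3) reads
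$$\partial=m(X_m\otimes1-1\otimes X_m).$$
For any $H_m$-module $M'$, the group $H^0\operatorname{Hom}(J,M')$ therefore consists of the $\mathfrak S_m$-linear maps $M^*\to M'$ that commute with $X_m$. These are exactly the $H_m$-linear maps. Hence $H_0(J)=M^*$. ∎

*Proof of Lemma C.* Every pair $(w,\tau)$ is realized by some band, so it suffices to treat one band. Let $N$ be its Weyl module and $J$ its complex of $R$-bimodules. Write $\iota B=\operatorname{Ind}(N\boxtimes B)$.

**Step 1: two filtrations.** We have $F^m\iota B=\operatorname{Ind}(V^{\otimes m}\otimes(N\boxtimes B))$, and $W$ is a $\mathfrak p$-submodule of $V$. Filter by the number $l$ of factors lying in $W$.

In a graded piece, the tensors whose first $l$ factors lie in $W$ form an $H_l\otimes H_{m-l}$-submodule. It is isomorphic to $\operatorname{Ind}(F^lN\boxtimes F^{m-l}B)$, and the piece is the direct sum of its translates under shuffles. So the piece is induced from this submodule.

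On our block the pieces are therefore indexed by addable sets $\sigma$. The piece $\sigma$ is induced from the orders in which $\sigma$ comes first, and $R_\sigma$ acts on the inducing module through copies of $S_\sigma$. We claim:

$(*)$ *The $G$-cube of the piece $\sigma$ is acyclic unless every interval of $\sigma$ is a segment.*

Suppose first that a joint $c$ inside $\sigma$ is not in $G$. Then the cube involves only $o_c=1-w_c$, where $S_\sigma$ vanishes. Suppose next that a joint $c\in G$ separates a box of $\sigma$ from a box outside $\sigma$. Since $\sigma$ is addable, "$\sigma$ first" means $o_c=w_c$. In an induced module, the crossing out of this orientation is bijective. This proves $(*)$.

The same argument applies to $E^m\iota B'$, where the $\mathfrak p$-submodule is $Y^*\subset V^*$. The pieces are now indexed by removable sets $\sigma$. They are induced from the orders in which $\sigma$ is removed last, which again means added first. At a separating joint this is $o_c=1-w_c$. The adjoint crossings run from $1-w_c$ to $w_c$, so $(*)$ holds for the adjoint cube as well.

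**Step 2: the factors of $J\otimes^L\Delta_G$.** The first filtration is formal, so it induces a filtration of $J$. Apply the general form of Lemma B with $N'=N$ and with $F^lN$ in place of $N$. For an $R$-module $M$, it shows that the piece $\sigma$ of $\operatorname{Hom}_R(J,M)$ is induced, with $\sigma$ first, from
$$S_\sigma\otimes\operatorname{RHom}_{R_\sigma}(S_\sigma,M_\sigma).$$
Here $M_\sigma$ is the part of $M$ belonging to the orders in which $\sigma$ comes last.

By $(*)$, the $G$-cube of this piece vanishes unless $\sigma$ is a union of addable segments. In that case "$\sigma$ last" means $o_c=1-w_c$ at the separating joints, as in the $G$-cube of $M$. The functor $\operatorname{RHom}_{R_\sigma}(S_\sigma,-)$ supplies the edges of that cube inside $\sigma$, together with a Koszul complex on the elements $t_\xi-\tau$ for $\xi\subseteq\sigma$. We conclude that $J\otimes^L\Delta_G$ is a module, with a filtration whose factors are
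$$\Delta_G/(t_\xi-\tau:\xi\subseteq\sigma),\qquad\sigma\text{ a union of addable segments}.\tag{5}$$
The factor $\sigma=\varnothing$ is a submodule $\Delta_G$.

Since $R$ is filtered by the modules $\Delta_G$, the complex $J$ is quasi-isomorphic to a bimodule $I'\supseteq R$. Put
$$P=\prod_j(t_j-\tau),$$
the product being over the addable boxes $j$. Every addable segment contains an addable box, so a power of $P$ kills $I'/R$.

**Step 3: $I'\otimes\Delta_G\cong\Delta_G$.** Given an orientation $o$, choose a single band with word $(1,o,0)$. Let $B$ be its Weyl module, and let $B'$ be obtained by adding all $k$ boxes. Then $\operatorname{RHom}(B',\mathbf FB)$ is a module $S_o(\tau')$. By (4),
$$\operatorname{RHom}_R(I'\otimes\Delta_G,S_o(\tau'))=\operatorname{RHom}_{\mathcal C}(\iota B',F_G\,\iota B),$$
where $F_G$ is the $G$-cube of the functor $\mathbf F$.

Let $\sigma_0$ be the union of all addable segments. At both ends of an addable segment, the orientation $1-w_c$ places that segment after its neighbour. So $F_G=F''F'$, where the cube $F'$ adds the boxes outside $\sigma_0$ and the cube $F''$ then adds $\sigma_0$. Let $E''$ be adjoint to $F''$.

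No segment outside $\sigma_0$ is addable, and no segment inside $\sigma_0$ is removable. Hence $(*)$ gives
$$F'\iota B\simeq\iota F'B,\qquad E''\iota B'\simeq\iota E''B' .$$
By (1) in depth zero, $\iota$ preserves RHom. Therefore
$$\operatorname{RHom}_{\mathcal C}(\iota B',F_G\iota B)\cong\operatorname{RHom}(E''B',F'B)\cong\operatorname{RHom}_R(\Delta_G,S_o(\tau')).$$

Reducing modulo $p$ shows that $I'\otimes\Delta_G$ has the same simple head as $\Delta_G$. By (5), it is supported on orientations agreeing with $w$ on $G$. So it is a quotient of $\Delta_G$. It also contains $\Delta_G$, which is free over $\Lambda_G$, so the quotient map is an isomorphism.

The inclusion $\Delta_G\subseteq I'\otimes\Delta_G$ is thus multiplication by an element of $\Lambda_G$. Its divisor is read off from the factors of codimension one in (5). Up to a unit, the element is
$$f_G=\prod_{\xi\text{ addable}}(t_\xi-\tau).$$

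It follows that $P$ acts injectively on $I'$, so that $I'\subseteq R[1/P]$ and $I'\Delta_G=f_G^{-1}\Delta_G$. Addable and removable changes alternate along a segment. So $P/f_G=g_G$ in $\Lambda_G$. The bimodule $PI'$ is isomorphic to $I'$, and multiplication gives
$$PI'\otimes^L\Delta_G\cong g_G\Delta_G\qquad\text{for all }G.$$

**Step 4: $PI'=I_w(\tau)$.** First, $I_w(\tau)\Delta_G=g_G\Delta_G$. Indeed, the generator $g_{G'}e_{o(G')}$ kills $\Delta_G$ unless $G\subseteq G'$. In that case, a segment of $G$ with $l$ changes contains at least $\lfloor l/2\rfloor$ of the changes selected in $g_{G'}$. The generator with $G'=G$ gives equality.

It remains to show that a sub-bimodule $\mathfrak b\subseteq R[1/P]$ is determined by the conditions $\mathfrak b\Delta_G=g_G\Delta_G$. Fix $o$ and $o'$, and let $G_0$ be the set of joints with $o_c=o'_c=w_c$.

For $G\subseteq G_0$, the element $x\psi_{o,o'}$ acts on $\Delta_G$ by $x$ times a nonzero monomial in the $y_c$. So if $x\psi_{o,o'}\in\mathfrak b$, then
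$$x|_G\in g_G\Lambda_G\qquad\text{for all }G\subseteq G_0,\tag{6}$$
where $x|_G$ is the image of $x$ in $\Lambda_G[1/P]$.

Conversely, $\mathfrak b$ contains an element $x_Ge_{o(G)}$ with $x_G|_G=g_G$. Multiplying by crossings on both sides shows that $\mathfrak b$ contains
$$x_G\Big(\prod_{c\in G_0\setminus G}y_c\Big)\psi_{o,o'} .\tag{7}$$

Given $x$ satisfying (6), go through the subsets $G\subseteq G_0$ in order of decreasing size. When $G$ is reached, the remainder vanishes on all larger subsets. Its restriction to $G$ is therefore divisible by $g_G\prod_{c\in G_0\setminus G}y_c$. Subtract a multiple of (7) to make this restriction zero. This preserves (6) and does not affect the subsets already treated. At $G=\varnothing$ the remainder becomes zero.

So (6) characterizes $e_o\mathfrak be_{o'}$, and $PI'=I_w(\tau)$. This proves Lemma C and completes the proof of Theorem 2.1. ∎

## REFERENCES

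[AB] K. Akin and D. A. Buchsbaum, Characteristic-free representation theory of the general linear group II, *Adv. Math.* **72** (1988), 171–210.

[AS] T. Arakawa and T. Suzuki, Duality between $\mathfrak{sl}_n(\mathbf C)$ and the degenerate affine Hecke algebra, *J. Algebra* **209** (1998), 288–304.

[Barmak] J. A. Barmak, Star clusters in independence complexes of graphs, *Adv. Math.* **241** (2013), 33–57; arXiv:1007.0418.

[Brenti] F. Brenti, Combinatorial properties of the Kazhdan–Lusztig $R$-polynomials for $S_n$, *Adv. Math.* **126** (1997), 21–51.

[BK] J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* **178** (2009), 451–484.

[BF] D. A. Buchsbaum and D. Flores de Chela, Intertwining numbers: the three-rowed case, *J. Algebra* **183** (1996), 605–635.

[CL] R. W. Carter and G. Lusztig, On the modular representations of the general linear and symmetric groups, *Math. Z.* **136** (1974), 193–242.

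[CP] R. W. Carter and M. T. J. Payne, On homomorphisms between Weyl modules and Specht modules, *Math. Proc. Cambridge Philos. Soc.* **87** (1980), 419–425.

[Chan] K. Y. Chan, Duality for Ext-groups and extensions of discrete series for graded Hecke algebras, arXiv:1410.1495.

[CR] J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, *Ann. of Math.* **167** (2008), 245–298.

[CoP] A. Cox and A. Parker, Homomorphisms between Weyl modules for $\mathrm{SL}_3(k)$, *Trans. Amer. Math. Soc.* **358** (2006), 4159–4207.

[Dodge] C. J. Dodge, Large dimension homomorphism spaces between Specht modules for symmetric groups, arXiv:1103.0246.

[EM] H. Ellers and J. Murray, Carter–Payne homomorphisms and branching rules for endomorphism rings of Specht modules, arXiv:0902.2291.

[FM] M. Fayers and S. Martin, Homomorphisms between Specht modules, *Math. Z.* **248** (2004), 395–421.

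[FC] M. Forsberg Conde, A generalization of Carter–Payne homomorphisms, arXiv:2506.05800.

[Jantzen] J. C. Jantzen, *Representations of algebraic groups*, second edition, Amer. Math. Soc., 2003.

[Kulkarni] U. Kulkarni, On the Ext groups between Weyl modules for $\mathrm{GL}_n$, *J. Algebra* **304** (2006), 510–542.

[LS] T. Lam and D. E. Speyer, Cohomology of cluster varieties II: acyclic case, *J. London Math. Soc.* **108** (2023).

[Lyle] S. Lyle, Large dimensional homomorphism spaces between Weyl modules and Specht modules, arXiv:1103.5874.

[LM] S. Lyle and A. Mathas, Carter–Payne homomorphisms and Jantzen filtrations, arXiv:0912.2038.

[MS1] M. Maliakas and D.-D. Stergiopoulou, On extensions of hook Weyl modules, *J. Pure Appl. Algebra* **226** (2022).

[MS2] M. Maliakas and D.-D. Stergiopoulou, Homomorphisms between Weyl modules for $\mathrm{GL}_3$ in characteristic 2, arXiv:2611.19514.

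[Parker] A. E. Parker, Higher extensions between modules for $\mathrm{SL}_2$, *Adv. Math.* **209** (2007), 381–405.

[TT] R. Tamassia and I. G. Tollis, A unified approach to visibility representations of planar graphs, *Discrete Comput. Geom.* **1** (1986), 321–341.
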